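\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{times,fullpage,amsmath,amssymb,amsthm,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\operatorname{poly}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Balanced Allocations with Deletions: A Short Proof by Resampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An oblivious adversary inserts and deletes balls, keeping at most $m$ present, and each new ball must be placed in one of two random bins out of $n$. Bansal and Kuszmaul proved that a maximum load of $m/n+O(\log m)$ can be maintained with high probability in $m$.

We give a simpler proof, using a strategy whose state has exactly the same distribution after every operation. The load bound is read off from that distribution, with no auxiliary process, coupling, Chernoff bound or failure case. The proof also gives more. At any moment of an arbitrarily long sequence, the maximum load is $m/n+O(\log(n/\delta))$ with probability $1-\delta$, however large $m$ is.

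We also shorten the proofs of their two lower bounds on $4$ bins. We force \textsc{Greedy} to a load of $m/4+\Omega(\sqrt m)$ by repeating a single three-step round. For identity-oblivious strategies facing reinsertions, we replace their marble-splitting game by a telescoping sum, and improve the bound from $m/4+m^{1/5-o(1)}$ to $m/4+\Omega(m^{1/4})$.
\end{abstract}

\section{Introduction}

In the 2-choice allocation problem, each arriving ball is offered two random bins out of $n$ and must be placed in one of them. With $m$ balls, the aim is a small \emph{overload}, which is the maximum load minus $m/n$.

\paragraph{Insertions only.}
The \textsc{Greedy} strategy takes the emptier of the two bins. Its overload is $O(\log\log n)$ with high probability in $n$. This was proved by Azar, Broder, Karlin and Upfal \cite{ABKU99} for $m=n$, and by Berenbrink, Czumaj, Steger and V\"ocking \cite{BCSV06} in the heavily-loaded case $m\gg n$.

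\paragraph{Adding deletions.}
Suppose that an oblivious adversary may also delete balls, and let $m$ bound the number present at once. The $O(\log\log n)$ bound survives when $m=O(n)$ \cite{CFM98,Voc03}. The heavily-loaded case stayed open until Bansal and Kuszmaul \cite{BK22} showed that \textsc{Greedy} fails there, but that another strategy, \textsc{ModulatedGreedy}, has overload $O(\log m)$ with high probability in $m$. They also proved an impossibility result for the model in which deleted balls may return.

Our main purpose is a simpler proof that overload $O(\log m)$ is achievable. We then give short proofs of both lower bounds. The three proofs are independent of one another, and every step taken from \cite{BK22} is credited and proved here.

\subsection{Results in the Insertion/Deletion Model}

\paragraph{The \textsc{Resample} algorithm.}
Two choices are enough to sample a bin in proportion to given weights, provided that the weights are roughly equal. \textsc{ModulatedGreedy} weights each bin by its free space, so its analysis must show that the free spaces stay roughly equal. This is done by coupling it to a ``stone game'' and proving concentration there. When concentration fails, the algorithm halts. Unbounded sequences need a second algorithm, which keeps track of ``corrupted'' balls.

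Our weights are always $1$ or $2$, so this issue never arises. We keep a word whose letters are bins, with a position for each ball. A deletion leaves the word alone. An insertion redraws one letter from its conditional distribution given all the others. Neither operation changes the distribution of the word, and we choose that distribution so that no letter is likely to occur much more than $m/n$ times.

The result (Theorem~\ref{thm:main}) contains the $O(\log m)$ guarantee of \cite{BK22}, both throughout $\poly(m)$ operations and at any given moment of an infinite sequence. It also gives overload $O(\log n)$ with high probability in $n$. We know of no earlier bound in this model that is independent of $m$.

\paragraph{The lower bound for \textsc{Greedy}.}
The hard step in \cite[Theorem 7]{BK22} is to make one bin lighter than the others by $\Omega(m)$. That construction combines two gadgets, needs all four loads to become exactly equal with high probability, and uses $\Theta(m^3)$ operations. In Section~\ref{sec:greedy} we repeat one kind of round, need only a bound on the expected imbalance, and use $O(m^2)$ operations.

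\subsection{A Result for the Reinsertion/Deletion Model}

If balls may return with their old choices, then every strategy that ignores their identities suffers overload $m^{\Omega(1)}$ \cite[Theorem 17]{BK22}. The proof there gives $m^{1/5-o(1)}$. It applies a splitting gadget according to a schedule of phases and subphases, designed in a separate two-player game. In Section~\ref{sec:reinsert} we keep the gadget but apply it to a random adjacent pair in a row of groups. The analysis then telescopes, and gives $\Omega(m^{1/4})$.

\subsection{Other Related Work}

Redrawing one coordinate from its conditional distribution is the Gibbs sampler, or Glauber dynamics \cite{LP17}. Randomizing a total in order to make counts independent is the usual Poissonization device. Starting an online algorithm in a distribution that every step preserves is an idea used in discrepancy theory by Liu, Sah and Sawhney \cite{LSS22}. Routing rules designed around an explicit stationary distribution appear in queueing theory as insensitive load balancing \cite{BJP04}, where arrivals and departures are stochastic. Retaining a record of a deleted item is the familiar tombstone technique.

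Since \cite{BK22}, Berenbrink, Friedetzky, Kling and Nagel \cite{BFKN25} have analyzed \textsc{Greedy} under random deletions. Bender, Kuszmaul, Shi and Silver \cite{BKSS26} have obtained constant overload when balls may be moved after insertion. In the present paper, deletions are adversarial and balls never move.

\subsection{Preliminaries}

The system starts empty. The adversary is \emph{oblivious}: its sequence of operations, which may be random, is independent of the balls' choices and the strategy's coins. At most $m$ balls are present at once. Each ball has an independent \emph{hash}, a uniformly random ordered pair of distinct bins, and must be placed in one of the two.

In the \emph{insertion/deletion model} every inserted ball is new. As noted in \cite{BK22}, a strategy in this model can turn the hash into two independent uniform bins by overwriting the second with the first with probability $1/n$. We do this in Section~\ref{sec:upper}.

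In the \emph{reinsertion/deletion model} a deleted ball may return with the same hash. A strategy is \emph{ID-oblivious} if it is told only the hash of an inserted ball, and only the rank of a deleted ball in the insertion order of those present.

An event holds with high probability in $m$ if it fails with probability at most $m^{-b}$, for a constant $b$ of our choice. Statement numbers for \cite{BK22} refer to the arXiv version.

\section{\textsc{Resample}: Handling Any Number of Insertions/Deletions}\label{sec:upper}

This section proves our main theorem.

\begin{theorem}\label{thm:main}
Let $m\ge n\ge2$, and run \textsc{Resample} on any finite or infinite sequence in the insertion/deletion model with at most $m$ balls present at once. At any fixed moment, and for every integer $t\ge0$,
\[
\Pr[\text{some bin has load at least } m/n+6+t]\le 2n\cdot 2^{-t/2}.
\]
In particular, with high probability in $m$, all loads stay below $m/n+O(\log m)$ throughout any $\poly(m)$ operations.
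\end{theorem}

\subsection{The Algorithm}

Set $\gamma=\sqrt2$ and $Q=\lceil m/n+2/(\gamma-1)\rceil$, so that $Q<m/n+6$. Let $\pi$ be the distribution on the nonnegative integers given by
\[
\pi(y)\ \propto\ \frac{Q^y}{y!}\,\gamma^{-|y-Q|}.
\]
Algorithm~\ref{alg} stores a word $x$ over the alphabet $[n]$, of length $N\ge m$. Its first $m$ positions are \emph{seats}. Every ball present has its own seat, and the letter at that seat is the ball's bin. Thus \emph{the load of bin $k$ is at most the number of copies of $k$ in $x$}.

\begin{algorithm}[ht]
\begin{algorithmic}
\Procedure{Setup}{}
\State Draw $Y_1,\dots,Y_n$ independently from $\pi$. Redraw them all until $N=\sum_kY_k\ge m$.
\State Let $x$ be a uniformly random word with $Y_k$ copies of each letter $k$. All seats are vacant.
\EndProcedure
\Procedure{Insert}{ball with independent uniform choices $i,j$}
\State Give the ball the first vacant seat $s$.
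\State Let $z_k$ be the number of copies of $k$ in $x$ outside position $s$.
\State Set $w_k=\gamma^2$ if $z_k<Q$, and $w_k=1$ otherwise. Let $\overline w=\frac1n\sum_k w_k$.
\State Place the ball in bin $i$ with probability $\frac12+\frac{w_i-w_j}{2\overline w}$, and otherwise in bin $j$.
\State Overwrite $x_s$ with the chosen bin.
\EndProcedure
\Procedure{Delete}{ball}
\State Remove the ball and mark its seat vacant. Leave $x$ unchanged.
\EndProcedure
\end{algorithmic}
\caption{The \textsc{Resample} strategy.}\label{alg}
\end{algorithm}

The rule for choosing between $i$ and $j$ is the one in \cite[Lemma 2]{BK22}, applied to different weights.

\begin{lemma}[Selection]\label{lem:select}
Let $w_1,\dots,w_n$ have mean $\overline w>0$, with $|w_i-w_j|\le\overline w$ for all $i,j$. Then the rule in \textsc{Insert} is well defined, and selects bin $k$ with probability proportional to $w_k$.
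\end{lemma}
\begin{proof}
The stated probability lies in $[0,1]$. The rule is symmetric in the two choices, so it selects $k$ with probability
\[
\frac2{n^2}\sum_{j=1}^n\Big(\frac12+\frac{w_k-w_j}{2\overline w}\Big)=\frac{w_k}{n\overline w}.\qedhere
\]
\end{proof}

Our weights lie in $[1,2]$, so the hypothesis always holds.

\subsection{Analysis}

Fix the sequence of operations, and let $\mu$ be the distribution of $x$ after \textsc{Setup}.

\begin{lemma}[Invariance]\label{lem:invariant}
After every operation, $x$ has distribution $\mu$.
\end{lemma}
\begin{proof}
A word of length $N\ge m$ with letter counts $y_1,\dots,y_n$ has probability
\[
\mu(x)\ \propto\ \frac{y_1!\cdots y_n!}{N!}\prod_k\pi(y_k)\ \propto\ \frac{Q^N}{N!}\,\gamma^{-\sum_k|y_k-Q|}.
\]
Deletions do not change $x$, so consider an insertion. Its seat $s$ is determined by the sequence of operations, and its choices $i,j$ are independent of $x$.

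Fix $N$ and the letters outside position $s$, whose counts are $z_1,\dots,z_n$. Adding one copy of $k$ to these counts lowers their total distance from $Q$ by one if $z_k<Q$, and raises it by one otherwise. Under $\mu$, the conditional probability that $x_s=k$ is therefore proportional to $\gamma$ in the first case and $\gamma^{-1}$ in the second. That is, it is proportional to $w_k$. By Lemma~\ref{lem:select}, the insertion redraws $x_s$ from exactly this conditional distribution, and so preserves $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The factor $Q^y/y!$ does not increase as $y$ moves away from $Q$. Hence each step away from $Q$ divides $\pi(y)$ by at least $\gamma$. For $Y\sim\pi$ this gives
\[
\Pr[Y\ge Q+t]\le\gamma^{-t}\Pr[Y\ge Q]\le\gamma^{-t},
\qquad\text{and likewise}\qquad
\Pr[Y\le Q-t]\le\gamma^{-t}.
\]
Summing the second bound over $t\ge1$ gives $\E[(Q-Y)^+]\le1/(\gamma-1)$. A draw in \textsc{Setup} is rejected only if $\sum_k(Q-Y_k)^+>nQ-m\ge2n/(\gamma-1)$. By Markov's inequality, it is accepted with probability at least $1/2$.

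By Lemma~\ref{lem:invariant}, the letter counts at any fixed moment are thus distributed as $n$ independent samples from $\pi$, conditioned on an event of probability at least $1/2$. The counts bound the loads, so
\begin{equation}\label{eq:tail}
\Pr[\text{some bin has load at least }Q+t]\le2n\gamma^{-t}.
\end{equation}
This is the first claim. For $m^a$ operations, take $t=\lceil2(a+b+2)\log_2m\rceil$. A union bound gives failure probability at most $m^{-b}$.
\end{proof}

\subsection{The $(1+\beta)$-Choice Setting}

In the $(1+\beta)$-choice process \cite{PTW15}, a ball gets two choices with probability $\beta\in(0,1]$, and otherwise goes to a uniform bin. Run \textsc{Resample} with $\gamma=\sqrt{1+\beta}$, so that $|w_i-w_j|\le\beta\overline w$. When two choices are offered, select $i$ with probability $\frac12+\frac{w_i-w_j}{2\beta\overline w}$. Overall, the bin has the distribution in Lemma~\ref{lem:select}, so the proof of \eqref{eq:tail} is unchanged. At any fixed moment, the overload is therefore $O(\beta^{-1}\log(n/\delta))$ with probability $1-\delta$. Taking $\delta=1/\poly(m)$ recovers \cite[Theorem 27]{BK22}.

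\subsection{Comparison with \textsc{ModulatedGreedy}}

Theorem 1 of \cite{BK22} is stated for their own strategy. For completeness and comparison, here is their argument in condensed form. Nothing else in this paper depends on it.

\textsc{ModulatedGreedy} uses Lemma~\ref{lem:select} with $w_k=Q'-\ell_k$, where $\ell_k$ is the load of bin $k$ and $Q'=m/n+c\log m$ is taken to be an integer. It halts if the lemma's hypothesis fails. Until then, it can be coupled to a process that gives each bin $Q'$ slots and puts each ball in a uniformly random free slot. That process is invariant under permuting the slots, so its free slots form a uniformly random set of a predetermined size. Each $w_k$ is then hypergeometric with mean $\overline w\ge c\log m$, and so $\Pr[|w_k-\overline w|\ge\overline w/2]\le2e^{-\overline w/12}$ \cite[Corollary 2.3 and Theorem 2.10]{JLR00}. For large $c$, a union bound shows that with high probability the strategy survives $\poly(m)$ operations, with all loads at most $Q'$.

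There, concentration is needed for the strategy to be able to run at all, and the union bound over time builds $\log m$ into its parameters. \textsc{Resample} can run from every state. This removes the second process, the hypergeometric estimate and the halting analysis, as well as the corrupted balls used for long sequences in \cite[Section 5]{BK22}. The price is that it stores $x$ as well as the loads. Both strategies are given $m$ in advance. We do not treat the extension in \cite[Section 5]{BK22} that lets $m$ grow.

\section{A Short Lower Bound for \textsc{Greedy}}\label{sec:greedy}

From now on there are $4$ bins, the two choices of a ball are distinct, and $m$ is sufficiently large.

\begin{theorem}\label{thm:greedy}
Fix any tie-breaking rule for \textsc{Greedy} on $4$ bins. There is an oblivious sequence of $O(m^2)$ insertions/deletions, with at most $m$ balls present at once, that ends with overload $\Omega(\sqrt m)$ with probability $\Omega(1)$.
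\end{theorem}

We make the loads follow a random walk with steps of size $\Theta(\sqrt m)$. Each step also has an error of expected size $O(1)$. The walk takes so few steps that we can simply add up the errors, without showing that they cancel.

\subsection{Creating a Linear Gap}

For $u\in\mathbb R^4$, write $\|u\|=\max_iu(i)-\min_iu(i)$. This is a seminorm that vanishes on constant vectors. We begin with a standard exponential drift estimate (cf.\ \cite{Haj82}).

\begin{lemma}[Recovery]\label{lem:recover}
If the load vector has $\|\ell\|\le k/12$, then after any fixed number $s\ge k$ of \textsc{Greedy} insertions it has $\E\|\ell\|\le100$.
\end{lemma}
\begin{proof}
Fix $i\ne j$. Let $D$ and $D'$ be the values of $\ell(i)-\ell(j)$ before and after an insertion, and suppose $D>0$. The pair $\{i,j\}$ sends the ball to $j$. For any third bin $h$, if $\{i,h\}$ can send the ball to $i$, then $\{j,h\}$ must send it to $j$. So $D'-D\in[-1,1]$ has conditional mean at most $-1/6$. Since $e^z\le1+z+z^2$ for $|z|\le1$, the conditional mean of $e^{(D'-D)/12}$ is at most $1-1/144$.

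If instead $D\le0$, then $e^{D'/12}\le2$. Hence $\E e^{D'/12}\le(1-1/144)\E e^{D/12}+2$. After $s\ge k$ insertions, $\E e^{D/12}\le e^{-s/144}e^{k/144}+288\le289$. Summing over the $12$ ordered pairs and applying Jensen's inequality gives $\E\|\ell\|\le12\ln(12\cdot289)<100$.
\end{proof}

\begin{proposition}\label{prop:gap}
There are an integer $g=\Theta(m)$, with $g\le m/2$, and a random oblivious sequence of $O(m^2)$ operations with the following properties. It ends with at most $m/2$ balls, and with probability $\Omega(1)$ bin $1$ then has at least $g$ fewer balls than every other bin.
\end{proposition}
\begin{proof}
Let $k=4\lfloor m/16\rfloor$ and $T=\lceil\epsilon^2k\rceil$, for a small constant $\epsilon>0$. Repeat the following round $T$ times.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Insert $k$ balls.
\item Insert $k$ more balls.
\item Delete all balls from earlier rounds. Delete each ball of step 2 independently with probability $1/2$.
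\end{enumerate}
At most $2k$ balls survive a round, so at most $4k\le m$ are ever present. Let $u_t,v_t,d_t$ be the load vectors after the three steps of round $t$, and let $d_0=0$.

\emph{One round.}
For the analysis, give each bin a fresh row of $k$ fair coins in each round. The $j$th ball to enter that bin in step 2 survives if the $j$th coin is heads. Each ball reads its own fresh coin, so the distribution of the process is unchanged. Let $k/8+\xi_t(i)$ be the number of heads among the first $k/4$ coins of bin $i$ in round $t$.

The balls of step 1 contribute $u_t-d_{t-1}$ to $d_t$. In step 2, the number of balls entering bin $i$ is within $\|u_t\|+\|v_t\|$ of $k/4$. The number that survive is therefore within the same distance of $k/8+\xi_t(i)$. Thus
\[
d_t=\xi_t-d_{t-1}+e_t,\qquad\text{where}\quad\|e_t\|\le3\|u_t\|+2\|v_t\|.
\]
Let $I_t$ be the indicator of $\|d_{t-1}\|\le k/12$. Lemma~\ref{lem:recover} gives $\E[I_t\|e_t\|]\le500$.

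\emph{The random walk.}
Define $W_0=0$ and $W_t=\xi_t-W_{t-1}$, so that
\begin{equation}\label{eq:track}
\|d_t-W_t\|\le\sum_{s\le t}\|e_s\|.
\end{equation}
The four coordinates of $(-1)^tW_t$ are independent random walks, each taking $k/4$ fair steps of $\pm1/2$ per round. Their standard deviation at time $T$ is $\sigma=\sqrt{Tk}/4=(1+o(1))\epsilon k/4$. Consider three events.
\begin{itemize}\setlength{\itemsep}{0pt}
\item[(a)] $W_T(1)\le-2\sigma$ and $W_T(2),W_T(3),W_T(4)\ge0$. By the central limit theorem, this has probability at least $1/500$ for large $m$.
\item[(b)] $|W_t(i)|\le k/48$ for all $i$ and all $t\le T$. By Kolmogorov's maximal inequality, this fails with probability at most $4(48\sigma/k)^2=O(\epsilon^2)$.
\item[(c)] $\sum_{t\le T}I_t\|e_t\|\le\sigma$. By Markov's inequality, this fails with probability at most $500T/\sigma=O(\epsilon)$.
\end{itemize}
Fix $\epsilon$ so small that $\sigma\le k/24$ and all three events hold together with probability at least $1/1000$.

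Suppose that they hold. We have $I_1=1$. If $I_1=\dots=I_t=1$, then (b), (c) and \eqref{eq:track} give $\|d_t\|\le k/24+\sigma\le k/12$, so $I_{t+1}=1$. Hence every $I_t$ equals $1$, and $\|d_T-W_T\|\le\sigma$. By (a), $d_T(i)-d_T(1)\ge\sigma$ for $i=2,3,4$. Take $g=\lfloor\sigma\rfloor$.
\end{proof}

\subsection{From the Gap to an Overload}

The last step is that of \cite[Proposition 8]{BK22}.

\begin{proof}[Proof of Theorem~\ref{thm:greedy}]
Run the sequence of Proposition~\ref{prop:gap}, insert a set $X$ of $g$ balls, and then fill the system to $m$ balls. Call this the first checkpoint. Delete $X$ and insert a set $Z$ of $g$ new balls to reach the second checkpoint.

Let $A$ and $B$ count the balls of $X$ and $Z$ that are offered bin $1$. These are $\operatorname{Bin}(g,1/2)$ variables, independent of each other and of the gap event. So with probability $\Omega(1)$, the gap occurs and $A-B\ge\sqrt g$. In that case exactly $A$ balls of $X$ enter bin $1$, since it is strictly lightest at each of their insertions. At most $B$ balls of $Z$ enter it. Its load thus drops by at least $\sqrt g$ between the checkpoints, and at one of them it differs from $m/4$ by at least $\sqrt g/2$. As $m$ balls are present, the overload there is at least $\sqrt g/6$.

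Consequently one fixed checkpoint has this overload with probability $\Omega(1)$. End the sequence there, and fix the adversary's random deletions by averaging.
\end{proof}

\section{A Short Impossibility Proof for Reinsertions}\label{sec:reinsert}

\begin{theorem}\label{thm:reinsert}
In the reinsertion/deletion model on $4$ bins, there is a random oblivious sequence of $\poly(m)$ operations, with at most $m$ balls present at once, on which every ID-oblivious strategy reaches overload $\Omega(m^{1/4})$ at some point, with probability $1-e^{-\Omega(m)}$.
\end{theorem}

Set $r=\lfloor(m/6)^{1/4}\rfloor$, $k=r^2$ and $R=2r$. For a set $S$ of balls that are present, let $v(S)$ count those in bins $1$ and $2$. Call a moment \emph{full} if $m$ balls are present. At a full moment, let $L$ be the total load of bins $1$ and $2$ minus $m/2$. The overload is then at least $|L|/2$.

\subsection{The Splitting Gadget}

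The gadget and the idea of the next lemma come from \cite[Lemmas 19--21]{BK22}. Reserve disjoint sets $A$ and $B$ of $k$ balls each, and let $a_h$ and $b_h$ count their balls with hash $h$. Let $\mathcal E$ be the event that
\[
a_{(1,2)}-b_{(1,2)}-\sum_{h\ne(1,2),(3,4)}|a_h-b_h|\ >\ r.
\]

\begin{lemma}\label{lem:AB}
We have $\Pr[\mathcal E]=\Omega(1)$. Given any hashes satisfying $\mathcal E$ and any history, inserting $A\cup B$ in a fresh uniformly random order yields $\E[v(A)-v(B)]\ge r$.
\end{lemma}
\begin{proof}
The vector $(a_h-b_h)_{h\ne(3,4)}$ is a sum of $r^2$ independent copies of a centered vector in $\mathbb R^{11}$. That vector can equal each standard basis vector, so its covariance is nonsingular. Divided by $r$, the sum converges to a Gaussian with positive density. The event $\mathcal E$ says that it lies in a fixed nonempty open set, which proves the first claim.

For the second, condition also on the strategy's coins and on the sequence of hashes presented. These determine the bin used at each position of the sequence. The balls with hash $h$ are still uniformly permuted among their positions, so they all have the same probability $p_h$ of entering bin $1$ or $2$. Since $p_{(1,2)}=1$ and $p_{(3,4)}=0$, the conditional expectation is $\sum_hp_h(a_h-b_h)\ge r$.
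\end{proof}

Let $X$ and $Y$ be disjoint sets of $k$ balls in a full system from which $A\cup B$ is absent. To \emph{split} $(X,Y)$, do the following.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Delete $X\cup Y$, then insert $A\cup B$ in a fresh random order.
\item Delete $A$, then insert a set $X'$ of $k$ new balls, which takes over the role of $X$.
\item Delete $B$, then insert a set $Y'$ of $k$ new balls, which takes over the role of $Y$.
\end{enumerate}
If $L_1,L_2,L_3$ are the values of $L$ after these steps, then
\begin{equation}\label{eq:split}
v(X')-v(Y')=v(A)-v(B)+(L_2-L_1)-(L_3-L_2).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:reinsert}}

\paragraph{One trial.}
Insert $m$ new balls. Among them, designate disjoint groups $G_0,\dots,G_R$, each made of $R$ blocks of $k$ balls. This is possible because $(R+1)Rk\le6r^4\le m$. Now perform $m$ rounds. In each round, choose $i\in\{1,\dots,R\}$ uniformly at random. Then, for $j=1,\dots,R$, split the pair consisting of the $j$th block of $G_i$ and the $j$th block of $G_{i-1}$, in that order.

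\paragraph{Analysis of a trial.}
All expectations below are conditioned on $\mathcal E$. The full moments occur at fixed times; let $f$ be the largest value of $\E|L|$ among them. Write $v_j=v(G_j)$ and
\[
\Phi=\sum_{j=0}^Rj\,v_j\in[0,Rm].
\]
Consider one round, and use primes for values at its end. Only $G_i$ and $G_{i-1}$ change, and $v_i+v_{i-1}$ changes by $L'-L$. Hence
\[
\Phi'-\Phi=\big(i-\tfrac12\big)(L'-L)+\tfrac12(v_i'-v_{i-1}')-\tfrac12(v_i-v_{i-1}).
\]
The first term has expectation at least $-2Rf$. Lemma~\ref{lem:AB} and \eqref{eq:split}, summed over the $R$ splits, give $\E[v_i'-v_{i-1}']\ge R(r-4f)$. Since $i$ is independent of the state before the round, the last term telescopes:
\[
\E[v_i-v_{i-1}]=\frac{\E[v_R-v_0]}R\le k.
\]
Altogether,
\[
\E[\Phi'-\Phi]\ge-2Rf+\frac R2(r-4f)-\frac k2=\frac{r^2}2-8rf.
\]
If $f\le r/32$, then $m$ rounds raise $\E\Phi$ by at least $mr^2/4>Rm$, which is impossible. So $\E|L|>r/32$ at some full moment. Since $|L|\le m$, at that moment $|L|>r/64$ with conditional probability at least $r/(64m)$. As $\Pr[\mathcal E]=\Omega(1)$, the trial reaches overload $r/128$ with unconditional probability $\Omega(1/m)$.

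\paragraph{Repetition.}
Run $m^2$ trials, emptying the system between them. Each trial uses entirely new balls, including new sets $A$ and $B$. The analysis made no assumption about the strategy's initial memory, so it applies to each trial conditioned on all earlier ones. The probability that no trial reaches overload $r/128=\Omega(m^{1/4})$ is at most $(1-\Omega(1/m))^{m^2}=e^{-\Omega(m)}$. \qed

\end{document}
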